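# The number of edges in shortest paths of weighted hyperbolic random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider first passage percolation on hyperbolic random graphs and geometric inhomogeneous random graphs whose degrees have infinite variance. The edge lengths have a density which behaves like a power at 0. The distance between two typical vertices is then known to stay bounded as the number $n$ of vertices grows. We prove that the number of edges in the shortest path satisfies a central limit theorem, with explicit mean and variance of order $\log n$. For the hyperbolic random graph with parameter $\alpha\in(1/2,1)$ and exponential lengths, both equal $\alpha\log n$. We also disprove a conjecture of van der Hofstad and Komjáthy, according to which the shortest exploding path in scale-free percolation escapes at doubly exponential speed.

**Contents.** 1. Introduction and main results. 2. The exploration process. 3. The ball near the hitting time of the core. 4. Asymptotics of the ascents. 5. Crossing the core. 6. Convergence of the full hopcount. 7. Scale-free percolation. Appendix.

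## 1. Introduction and main results

We study shortest paths in scale-free random graphs whose vertices have positions in space. Fix $d\ge1$ and $\gamma\in(0,1)$. Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, and write $|z|$ for the sup-norm distance from $z$ to 0. A vertex $x=(w_x,z_x)$ consists of a *weight* $w_x\ge1$ and a *position* $z_x\in\mathbb T$. The vertex set is a Poisson process of intensity
$$\mu(dx)=n(1+\gamma)w^{-2-\gamma}\,dw\,dz,$$
together with two independent points $u,v$ of law $\mu/n$.

Pairs of vertices are joined independently, with a probability $p(x,y)$ which is symmetric and invariant under translations of $\mathbb T$. We assume that there are constants $c_0,C,\kappa_0,\epsilon>0$ and a function $g:(0,\infty)\times\mathbb T\to[0,1]$, even in $z$ and not depending on $n$, such that:

- **(G1)** $c_0\mathbf 1_{\{|z|^d\le c_0r\}}\le g(r,z)\le Cr|z|^{-d}$;
- **(G2)** $\kappa(r):=\int_{\mathbb T}g(r,z)\,dz=\kappa_0r(1+O(r^\epsilon))$ as $r\to0$;
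- **(G3)** $g((1-n^{-\epsilon})r,z)\le p(x,y)\le g((1+n^{-\epsilon})r,z)$, where $r=w_xw_y/n$ and $z=z_x-z_y$.

The main examples are $g=1\wedge(\nu r/|z|^d)^\beta$ with $\beta>1$, and $g=\mathbf 1_{\{|z|^d\le\nu r\}}$. These give the *geometric inhomogeneous random graphs* of Bringmann, Keusch and Lengler [5]. Their degrees follow a power law with exponent $2+\gamma\in(2,3)$.

Each edge $xy$ has an independent length $L_{xy}>0$ with continuous distribution function $F$. We suppose that, for some $a>0$, $F$ has a density near 0 satisfying
$$f(t)=at^{a-1}(1+O(t^\epsilon))\qquad\text{as }t\to0.\tag{1.1}$$
Up to a change of unit, this includes exponential, uniform, gamma and Weibull lengths. Write $D$ for the resulting distance. The *hopcount* $H_n$ is the number of edges in the shortest path from $u$ to $v$. With $\psi=\Gamma'/\Gamma$, set
$$s=\frac a{1-\gamma},\qquad m_1=s\big(\psi(s)-\psi(\gamma s)\big),\qquad m_2=s^2\big(\psi'(\gamma s)-\psi'(s)\big).$$

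**Theorem 1.1.** *Suppose that (G1)–(G3) and (1.1) hold. Then, conditionally on $u$ and $v$ being connected,*
$$\frac{H_n-\mathfrak m\log n}{\sqrt{\mathfrak v\log n}}\ \xrightarrow{\ \mathrm{law}\ }\ \mathcal N(0,1),\qquad\text{where}\quad \mathfrak m=\frac1{m_1}+\frac1{2s},\quad \mathfrak v=\frac{m_2}{m_1^3}+\frac1{2as}.$$

In particular, the constants depend neither on $d$ nor on $g$. When $a=1$, we have $m_1=1/\gamma$ and $m_2=1/\gamma^2$, so that $\mathfrak m=\mathfrak v=(1+\gamma)/2$.

The *hyperbolic random graph* of Krioukov et al. [12] has $n$ independent vertices in the hyperbolic disk of radius $\mathsf R=2\log(n/\nu)$. Their angles are uniform, and their radii $\varrho$ have density proportional to $\sinh(\alpha\varrho)$. Two vertices are joined when their hyperbolic distance is at most $\mathsf R$.

**Corollary 1.2.** *For $\alpha\in(1/2,1)$ and $\nu>0$, Theorem 1.1 holds for two uniform vertices of the hyperbolic random graph, with $\gamma=2\alpha-1$. For exponential lengths, $(H_n-\alpha\log n)/\sqrt{\alpha\log n}$ is asymptotically standard normal.*

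Komjáthy and Lodewijks [11] proved that, on these graphs, $D(u,v)$ converges in law without rescaling. As far as we know, the order of magnitude of $H_n$ had not been determined.

Without geometry, Bhamidi, van der Hofstad and Hooghiemstra proved central limit theorems for the hopcount in the configuration model. They treat general lengths when the degrees have finite variance [4], and exponential lengths when the variance is infinite [3]. In the second case the constant is $2\gamma/(1+\gamma)$, which is strictly smaller than ours. Baroni, van der Hofstad and Komjáthy [1] raised, for that model, the question of the hopcount for other explosive lengths. Hopcounts are also understood on the complete graph [2] and for spatial kernels with constant row sums [8]. Our graphs have both hubs and many short cycles, and these results do not apply to them.

The shortest path climbs from each endpoint to the *core*, formed by the vertices of weight at least of order $\sqrt n$, and then crosses it. The two regimes need different arguments.

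For the climb, we measure scales by the time which *remains* until the core is reached. In Sections 2 and 3, we show that only polylogarithmically many vertices matter at each scale. These few vertices do not see the short cycles, and in Section 4 we couple them with a self-similar tree. We follow the line of descent which realizes the explosion time of this tree, and show that the remaining time along it is a Markov chain. This type of spine decomposition is due to Goldschmidt and Haas [9, Lemma 3.5 and Proposition 3.1], who developed it for the last fragment of a self-similar fragmentation.

For the crossing, in Sections 5 and 6, we count paths by means of a tilted random walk (see [6] and [8] for related arguments). The probability that a given path is the shortest turns out to depend, essentially, only on its two ends and its total length. We may therefore resample its middle without computing this probability.

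Our second result concerns *scale-free percolation* [7]. Here the vertices are the sites of $\mathbb Z^d$, with i.i.d. weights such that $\mathbb P(w_x>t)=t^{-1-\gamma}$ for $t\ge1$. Nearest neighbors are joined, and other pairs are joined with probability $1-\exp(-\nu(w_xw_y/\|x-y\|^d)^\beta)$, where $\beta>1$. A *shortest exploding path* is an infinite self-avoiding path $(v_k)$ from the origin of minimal total length. Van der Hofstad and Komjáthy [10] conjectured that $\|v_k\|\ge\exp(b^k)$ for some $b>1$. This is false.

**Theorem 1.3.** *Under (1.1), almost surely every shortest exploding path satisfies $\log\|v_k\|=O(k\log k)$.*

The proof is in Section 7. The Appendix contains some random walk estimates.

Throughout, $c$ and $C$ are positive constants which may change from line to line, and "w.h.p." means with probability tending to 1. Paths are self-avoiding. We compute expected numbers of paths with the Mecke formula [13, Chapter 4]: the expectation of a sum over distinct Poisson points is obtained by adding deterministic points to the process and integrating them against $\mu$.

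## 2. The exploration process

In this section we collect some elementary estimates. Let $J$ be the least integer such that $M:=2^J\ge\sqrt{2n/c_0}$. The *core* is the set of vertices of weight at least $M$. Any two of them are joined with probability at least $c_0$. A vertex is of *class* $i$ if its weight lies in $[2^i,2^{i+1})$. We set
$$t_k=2^{-k/s},\qquad\text{so that}\quad t_k^a=2^{-k(1-\gamma)}.$$

For fixed $x$, the image of $p(x,y)\mu(dy)$ under $y\mapsto w_y$ has a density which is
$$\text{at most }Cw_xw^{-1-\gamma},\qquad\text{and at least }cw_xw^{-1-\gamma}\text{ if }w_xw\le4M^2.\tag{2.1}$$
Also, $F(t)\asymp t^a\wedge1$. Hence $F(t+t')\le C(F(t)+F(t'))$ and, by induction, $F^{*q}(t)\le(Ct^a)^q/\Gamma(aq+1)$.

### 2.1. Paths to heavy vertices

**Lemma 2.1.** *Add a deterministic vertex $x$ to the Poisson graph.*

(i) *Consider the paths from $x$ with $q$ edges and length at most $t$, whose other vertices have weights at most $m$. The expected sum of the weights of their endpoints is at most $w_x(Cm^{1-\gamma}t^a)^q/\Gamma(aq+1)$.*

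(ii) *The probability that $x$ is within distance $2t_k$ of a vertex of weight at least $2^k$ is at most $Cw_x2^{-k}$.*

(iii) *Let $w_x\ge2^j$ and $1\le r\le1/t_j$. With probability at least $1-Ce^{-cr^a}$, there is a path of length at most $rt_j$ from $x$ to the core which uses only weights at least $2^j$.*

*Proof.* (i) By (2.1), each vertex after $x$ contributes a factor $C\int_0^mw^{-\gamma}dw$. The lengths contribute $F^{*q}(t)$.

(ii) We may suppose that $w_x<2^k$. Cut the path just before its first vertex of weight at least $2^k$, and sum (i) over $q$ to get $Cw_x$. The last edge contributes $C2^{-k\gamma}F(2t_k)\le C2^{-k}$.

(iii) We may suppose that $x$ is of class $j$. From a vertex of class $i<J$, follow the shortest edge to class $i+1$. Its length exceeds $h$ with probability at most $\exp(-c2^{i(1-\gamma)}F(h))$. Take $h=c'r(1+i-j)t_i$ with $c'$ small, and sum over $i$. ∎

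### 2.2. Balls around $u$

Until the end of Section 4, we remove $v$ from the graph. Let $\sigma_x=D(u,x)$ and $\mathcal B_t=\{x:\sigma_x\le t\}$. Let $\mathcal F_t$ be generated by $\mathcal B_t$ and the shortest paths to its vertices, with their lengths. Set
$$\tau_j=\inf\{\sigma_x:w_x\ge2^j\},\qquad V=\tau_J .$$

The Mecke formula gives the following *Markov property* at any stopping time $t$. Given $\mathcal F_t$, the graph outside $\mathcal B_t$ is obtained by taking an independent Poisson graph, joining it to $\mathcal B_t$ by independent edges, and deleting every $y$ such that $\sigma_x+L_{xy}\le t$ for some $x\in\mathcal B_t$.

Consequently, parts (i) and (ii) of Lemma 2.1 hold given $\mathcal F_{\sigma_x}$, for paths from $x$ which otherwise avoid $\mathcal B_{\sigma_x}$. We will combine them with the following union bound.

**(U)** Let $I$ be a set of weights. Suppose that to each $x$ with $w_x\in I$ is attached an event of probability at most $qw_x$ given $\mathcal F_{\sigma_x}$. Then the probability that this event occurs for some $x$ with $\sum_{y\in\mathcal B_{\sigma_x},\,w_y\in I}w_y\le W$ is at most $qW$.

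**Lemma 2.2.** *For $j\le J$ and $1\le r\le1/t_j$, we have $\mathbb P(\tau_j<\infty,\ V-\tau_j>rt_j)\le Ce^{-cr^a}$.*

*Proof.* If $w_u\ge2^j$, this is Lemma 2.1(iii). Otherwise, condition on the graph of vertices of weight less than $2^j$. Mark each heavier vertex by the time at which it is first reached through this graph. The marked vertices form a Poisson process. Let $\Lambda(t)$ be the mean number of marks at most $t$, and let $q$ be the bound on the failure probability in Lemma 2.1(iii). By the Mecke formula, the vertex with the smallest mark fails with probability at most
$$\int\min(e^{-\Lambda},q)\,d\Lambda\le2\sqrt q.\qquad∎$$

In particular, $\mathbb P(V<\infty)$ is bounded away from 0.

**Lemma 2.3.** *For fixed $j$, the total weight of $\{x:\sigma_x<\tau_j\}$ is tight as $n\to\infty$.*

*Proof.* Suppose that $w_u<2^j$, and let $G'$ be the graph on weights less than $2^j$. Divide $\mathbb T$ into cubes of volume of order $1/n$, small enough that two vertices in the same cube are joined with probability at least $c_0$.

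For fixed $q$, the number of vertices in the cubes which can be reached from $u$ by $q$ edges of $G'$ has bounded mean. If this number is $K$, then within $K$ edges we either reach a new cube or exhaust the component of $u$. By induction on $i$, the number of edges needed to reach $i$ cubes or to exhaust the component is tight. So is the length needed.

Suppose that $i$ cubes are reached, and choose a reached vertex in each. With conditional probability at least $1-e^{-c_ji}$, one of these has an edge of length at most 1 to a vertex of weight at least $2^j$ in its own cube. Thus, outside an event of small probability, either the component has bounded size or $\tau_j$ is bounded. In the second case, apply Lemma 2.1(i). ∎

By Lemmas 2.2 and 2.3, the total weight of the component of $u$ is tight on $\{V=\infty\}$.

## 3. The ball near the hitting time of the core

On $\{V<\infty\}$, let $S=\mathcal B_V$, and let $r_x=V-\sigma_x$ be the time remaining at $x$. Put
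$$S_k=\{x:r_x>t_{k+1}\}\quad(0\le k<J),\qquad S_J=S.$$
The *scale* of $x$ is the least $k$ such that $x\in S_k$. Vertices outside $S$ have scale $J$.

We say that a property of $k$ holds *eventually* if, for each $\varepsilon>0$, there is $k_0$ such that the following holds for all large $n$: the probability that $V<\infty$ and the property fails for some $k\in[k_0,J]$ is at most $\varepsilon$.

### 3.1. The weight of the ball

**Proposition 3.1.** *There is a constant $A$ such that, eventually:*

(a) $V-\tau_k\le k^{1/20}t_k$;

(b) $\sum_{x\in S_k,\,w_x\le m}w_x\le k^A2^{k\gamma}(m\wedge2^k)^{1-\gamma}$ *for all* $m\ge1$;

(c) $\sum_{x\in S_k}w_xF(r_x+qt_k)\le q^ak^A2^{k\gamma}$ *for all* $q\ge1$.

*Proof.* Part (a) follows from Lemma 2.2. For the rest, fix a large integer $L$. Put $S'_k=\{x:r_x>t_{k+1}\}$ for $k<J+L$ and $S'_{J+L}=\{x:r_x>0\}$. Let
$$U_k=\sum_{x\in S'_k}w_xF(r_x).$$
By (a), the vertices of $S'_k$ have class at most $k+C\log k$.

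*Step 1.* By (2.1) and the Markov property, the number $\mathsf N_t$ of class $i$ vertices in $\mathcal B_t\setminus\{u\}$ has a compensator
$$\Lambda_t\le C2^{-i\gamma}\sum_{\sigma_x<t}w_xF(t-\sigma_x).$$
The process $\exp(\mathsf N_t-(e-1)\Lambda_t)$ is a supermartingale. So, with probability at least $1-Ce^{-K}$, for all $i$ and $k$,
$$\#\{x\in S'_k\text{ of class }i\}\le C2^{-i\gamma}U_k+i+K.\tag{3.1}$$

*Step 2.* We claim that, eventually in $i<J$, fewer than $q=\lceil i^{2s+2}\rceil$ vertices of class $i$ have $r_x>t_{i+L}$.

Let $k=J\wedge(i+\lceil2s\log_2i\rceil)$ and $h=t_{k+L}/2$. Condition on the graph of weights less than $2^k$, and consider the first $q$ vertices of class $i$ reached in it. Since $qF(h)\le1$, the probability that none has an edge of length at most $h$ to class $k$ is at most
$$\exp(-cq2^{i-k\gamma}F(h))\le e^{-ci^2}.$$
Outside this event, if the $q$th vertex of class $i$ is reached at time $t$ in the full graph, then $\tau_k\le t+h$. Moreover, $V-\tau_k\le t_{i+L}/2$, by (a) if $k<J$ and trivially if $k=J$. Hence $V-t\le t_{i+L}$, as claimed.

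*Step 3.* The vertices of $S'_k\setminus S'_{k-1}$ have $F(r_x)\le C2^{-k(1-\gamma)}$. Use (3.1) for the classes $i\le k-L$, and Step 2 for the others, of which there are none when $k=J+L$. For $k$ at least some constant $k_1$, we obtain
$$U_k\le U_{k-1}+C2^{-L(1-\gamma)}U_k+k^C2^{k\gamma},$$
where the first constant $C$ does not depend on $L$. Choose $L$ such that $1-C2^{-L(1-\gamma)}>2^{-\gamma}$. By (a) and Lemma 2.3, $U_{k_1}$ is tight. Iteration therefore gives $U_k\le k^{C}2^{k\gamma}$ for $k_0\le k\le J+L$, if $k_0$ is large.

Summing (3.1) over classes gives (b), apart from the single core vertex of $S$. By the compensator bound and the bound on $U_{J+L}$, this vertex has weight at most $J^CM$ w.h.p. Finally, (c) follows from (b) and the bound on $U_k$, after increasing $A$. ∎

### 3.2. Ascents

Let $\Delta=\lceil(\log n)^{1/8}\rceil$ and $J_i=J-i\Delta$.

**Definition 3.2.** An *ascent* is a shortest path from $u$ whose last vertex $y$ satisfies $w_y\ge2^{J_1}$ and $\sigma_y\le V+t_{J_1}$, and whose other vertices lie in $S$.

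The shortest path to the core is an ascent. We will see that the shortest path from $u$ to $v$ also begins with one.

**Lemma 3.3.** *There is a constant $A'$ such that, eventually in $k\le J_2$, every ascent has the following properties.*

(i) *Its vertices of scale $k$ have weights in $[k^{-A'}2^k,k^{A}2^k]$.*

(ii) *The successor of a vertex of scale at most $k$ has scale at most $k+A'\log_2k$.*

*Proof.* The upper bound in (i) is Proposition 3.1(b). It shows that a vertex $x$ of scale $k\le J_2$ is not the last one. The rest of the ascent avoids $\mathcal B_{\sigma_x}\setminus\{x\}$, has length at most $2t_k$, and ends at a weight at least $2^{J_1}$.

By Lemma 2.1(ii), such a path exists with conditional probability at most $Cw_x2^{-k}$. Apply (U) with $I=[1,k^{-A'}2^k]$ and $W=k^{A-A'(1-\gamma)}2^k$. The resulting bound is summable in $k$ for large $A'$, which proves (i).

Suppose now that the successor of $x$ has scale at least $k'$, where $k<k'\le J_1$. Then it reaches weight $2^{k'}$ within time $2t_{k'}$. The conditional probability that $x$ has such a neighbor is at most
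$$Cw_xF(2t_k)\int_0^\infty(1\wedge w2^{-k'})w^{-1-\gamma}dw\le Cw_xF(2t_k)2^{-k'\gamma}.$$
With $k'=k+\lceil A'\log_2k\rceil$, (U) gives the bound $Ck^{A-A'\gamma}$, which is again summable. Omitting the factor $F(2t_k)$ shows that, for fixed $k_0$, successors of vertices of $S_{k_0}$ have tight scales. This proves (ii). ∎

**Lemma 3.4.** *W.h.p., every ascent has $O(\Delta^3)$ vertices of scale at least $J_8$.*

*Proof.* Fix $k\in[J_8,J]$, and ignore the last two vertices of the ascent. By Proposition 3.1(a), its vertices of scale $k$ have weights at most $m=C2^kJ^{s/20}$.

Suppose that there are more than $q=\Delta^2$ of them. Then the first one starts a path with $q$ edges, length at most $t_k$ and weights at most $m$. This path is followed by one of length at most $2t_{J_8}$ which reaches weight $2^{J_8}$. By Lemma 2.1 and (U), the probability of this, on the event of Proposition 3.1, is at most
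$$CJ^A2^{8\Delta}\big(CJ^{1/20}/q\big)^{aq}=o(1/\Delta).$$
Now sum over $k$. ∎

## 4. Asymptotics of the ascents

Let $\widehat H_u$ be the number of edges in the shortest path from $u$ to the core. This section proves the following result.

**Theorem 4.1.** *Conditionally on $V<\infty$, w.h.p. every ascent has $\widehat H_u+o(\sqrt{\log n})$ edges, and*
$$\frac{\widehat H_u-(2m_1)^{-1}\log n}{\sqrt{\log n}}\ \xrightarrow{\ \mathrm{law}\ }\ \mathcal N\Big(0,\frac{m_2}{2m_1^3}\Big).$$

### 4.1. A self-similar tree and its spine

Consider the branching process in which an individual of weight $w$ has children of weights $w'$, born after delays $\ell$, according to a Poisson process on $(0,\infty)^2$ of intensity
$$\kappa_0(1+\gamma)\,w\,(w')^{-1-\gamma}\,a\ell^{a-1}\,dw'\,d\ell.\tag{4.1}$$
Its *explosion time* $\zeta$ is the limit, as $m\to\infty$, of the time needed to reach weight at least $m$.

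The proof of Lemma 2.1 applies to this tree. It shows that $0<\zeta<\infty$ almost surely, and that only finitely many children lead to weight $m$ by any given time. Hence
$$\zeta=\min_i(\ell_i+\zeta^{(i)}),$$
where the $\zeta^{(i)}$ are the explosion times of the children's subtrees.

The values $\ell_i+\zeta^{(i)}$ form a Poisson process whose intensity is proportional to $w$. Moreover, (4.1) is preserved when weights are multiplied by $c$ and times by $c^{-1/s}$. Therefore, for some $c_*\in(0,\infty)$,
$$\mathbb P_w(\zeta>t)=\exp(-c_*wt^s).\tag{4.2}$$

The *spine* $x_0,x_1,\dots$ starts at the root and always moves to the minimizing child. Let $w_i$ be the weight of $x_i$, and let $\zeta_i$ be the explosion time of its subtree.

**Lemma 4.2.** *Given $\zeta_0$, the variables $Y_i=\zeta_i/\zeta_{i-1}$ and $Z_i=c_*w_i\zeta_i^s$, $i\ge1$, are independent, with*
$$Y_i\sim\mathrm{Beta}(\gamma s,a),\qquad Z_i\sim\mathrm{Gamma}(1-\gamma).$$
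*Given the spine, the values $\ell+\zeta$ of the other children of $x_i$ form a Poisson process of intensity $c_*w_i\,d(t^s)$ on $(\zeta_i,\infty)$.*

*Proof.* Condition the Poisson process of children on its smallest value being $t$. The other children form its restriction to values above $t$. By (4.1) and (4.2), the pair $(w_1,\zeta_1)$ has a density at $(w',t')$ proportional to
$$(w')^{-1-\gamma}(t-t')^{a-1}\cdot w'(t')^{s-1}e^{-c_*w'(t')^s},\qquad 0<t'<t.$$
In the variables $y=t'/t$ and $z=c_*w'(t')^s$, the density is proportional to $y^{\gamma s-1}(1-y)^{a-1}z^{-\gamma}e^{-z}$. Given all of this, the subtree of $x_1$ is a tree started from weight $w_1$ and conditioned to explode at time $\zeta_1$. We conclude by induction. ∎

Note that $-s\log Y_i$ has mean $m_1$ and variance $m_2$.

### 4.2. Proof of Theorem 4.1

Fix a large integer $l$. In this proof we neglect events whose probability tends to 0 as $n\to\infty$ and then $l\to\infty$.

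*Step 1: the roots.* For $y\notin\mathcal B_{\tau_l}$, put $b_y=\min_{x\in\mathcal B_{\tau_l}}(\sigma_x+L_{xy})$. By Lemma 3.3, an ascent reaches weight $2^l$ by scale $l+C\log l$. Hence $\mathcal B_{\tau_l}\subset S_{l+\lceil C\log l\rceil}$. By Proposition 3.1(a), vertices outside $\mathcal B_{\tau_l}$ have scale at least $l-C\log l$.

So, for a suitable $C_1$, the first vertex $y$ of any ascent outside $\mathcal B_{\tau_l}$ satisfies
$$b_y\le\tau_l+lt_l,\qquad l^{-C_1}\le2^{-l}w_y\le l^{C_1}.$$
Reveal all vertices outside $\mathcal B_{\tau_l}$ with these two properties, and call them *roots*.

By Proposition 3.1(c), we may suppose that
$$\sum_{x\in\mathcal B_{\tau_l}}w_xF(\tau_l+lt_l-\sigma_x)\le l^C2^{l\gamma}.$$
By (2.1), there are then at most $l^C$ roots. Moreover, the unrevealed vertices form a Poisson process whose intensity falls short of $\mu$, on weights above $w$, by a mass at most $l^C(2^l/w)^\gamma$.

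*Step 2: a pruned exploration.* Let $\Lambda_j=\exp((\log j)^2)$. An edge from a vertex $x$ of class $j$ to a vertex $y\notin\mathcal B_{\tau_l}$ is *admissible* if
$$L_{xy}\le\Lambda_jt_j\qquad\text{and}\qquad\Lambda_j^{-1}\le2^{-j}w_y\le\Lambda_j.$$
We keep a list of vertices with birth times, initially the roots with the times $b_y$. At each step we remove the earliest vertex $x$, say of class $j$. We *expand* $x$ if $l-\sqrt l\le j\le J_2$ and fewer than $\Lambda_j$ vertices of class $j$ have been expanded. To do so, we reveal its admissible edges, other than the edge to its parent, and list their endpoints with birth times $b_y=b_x+L_{xy}$. Always $\sigma_y\le b_y$.

Run the same algorithm on a forest of independent trees of Section 4.1, started from the roots. When a vertex of class $j$ is expanded, the two procedures can differ for three reasons.

1. An admissible edge may lead to a vertex already revealed. The expected number of revealed vertices in the relevant range of weights is at most $\Lambda_j^C$. Each is joined to $x$ by an admissible edge with conditional probability at most $2F(\Lambda_jt_j)$.
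2. The intensity of unrevealed vertices is depleted. By Step 1 and the limit on expansions, the missing mass in this range is at most $2^{C\sqrt j}$. This changes the intensity of children by a mass at most $2^{C\sqrt j}F(\Lambda_jt_j)$.
3. The undepleted intensity of the pairs $(w_y,L_{xy})$ differs from (4.1). It has mass at most $\Lambda_j^C$. By (G2), (G3) and (1.1), the relative error is $O\big((\Lambda_jt_j)^\epsilon+n^{-\epsilon}+(4^j\Lambda_j/n)^\epsilon\big)$.

The total variation distance between two Poisson processes is at most that between their intensities. Summing over expansions, we can couple the two procedures so that they agree except with probability
$$C\sum_{j\ge l/2}2^{-cj}+J\Lambda_J^C2^{-c\Delta}.$$
This is negligible, and we suppose from now on that they agree.

We will use the following observation. Suppose that $x$ is listed and that, for some $k\in[l-C\log l,J_3]$,
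$$V-b_x\ge t_k/C\qquad\text{and}\qquad k^{-C}\le2^{-k}w_x\le k^C.\tag{4.3}$$
The vertices expanded before $x$ have remaining time at least $t_k/C$. By Proposition 3.1(b), at most $k^{C'}$ of them are in the class of $x$. So $x$ is expanded. Moreover, all its edges of length at most $2t_k$ to weights in $[k^{-C}2^k,k^C2^k]$ are admissible.

*Step 3: the ascents lie in the forest.* For an individual $y$ of the forest, let $\zeta_y$ be the explosion time of its subtree. Let $V'$ be the minimum of $b_y+\zeta_y$ over the roots.

By Lemma 3.3 and (4.3), the algorithm follows each ascent from its root up to its first vertex $y$ of scale greater than $J_3$. This vertex has $b_y=\sigma_y\le V$ and $w_y\ge J^{-C}2^{J_3}$.

The expected number of listed individuals is at most $\Lambda_J^C$, and each has an unexplored subtree when it is listed. By (4.2), all those of weight at least $J^{-C}2^{J_3}$ have explosion time at most $t_{J_4}$. Thus, for the vertex $y$ above,
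$$\zeta_y\le t_{J_4},\qquad V'\le b_y+\zeta_y\le V+t_{J_4}.\tag{4.4}$$

*Step 4: the spine lies in the graph.* Condition on the explosion times of the roots. Let $(x_i)$ be the spine of the root which attains $V'$, and put $\chi_i=-s\log_2\zeta_i$.

By (4.2), every root has $l^{-C}\le w\zeta^s\le l^C$. Hence $\chi_0=l+O(\log l)$. By Lemma 4.2, $(\chi_i)$ is an increasing random walk, and its steps and the variables $\log Z_i$ have exponential tails. The renewal bound $\sum_i\mathbb E[\chi_i^{-2}\mid\chi_0]\le C/\chi_0$ then shows that, outside a negligible event, for all $i$,
$$\chi_{i+1}-\chi_i\le C\log\chi_i,\qquad\chi_i^{-C}\le2^{-\chi_i}w_i\le\chi_i^C.\tag{4.5}$$

If $\chi_i\le J_5$, then (4.4) gives $V-b_{x_i}\ge\zeta_i-t_{J_4}\ge\zeta_i/2$. By (4.3) and (4.5), the algorithm follows the spine until $\chi_i$ exceeds $J_5$. So the graph has a vertex of weight at least $J^{-C}2^{J_5}$ within distance $V'$ of $u$. Proposition 3.1(a) now gives
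$$V+t_{J_4}\le V'+t_{J_6}.\tag{4.6}$$

*Step 5: conclusion.* Let $I=\min\{i:\chi_i>J_7\}$, which is $O(J)$ w.h.p. Call an individual $y$ *competitive* if $b_y+\zeta_y\le V'+t_{J_6}$. Ancestors of competitive individuals are competitive.

The number and the weights of the roots are bounded in terms of $l$. So, by (4.2), w.h.p. only one root is competitive. By Lemma 4.2 and (4.5), the expected number of competitive children of $x_0,\dots,x_{I-1}$ off the spine, given the spine, is at most
$$C\sum_{i<I}w_i\zeta_i^{s-1}t_{J_6}\le J^C2^{-\Delta/s}\to0.$$

By (4.4) and (4.6), the vertex $y$ of Step 3 is competitive, and it is none of $x_0,\dots,x_{I-1}$. It therefore lies in the subtree of $x_I$. Hence every ascent contains $x_0,\dots,x_I$.

The ascent has at most $|\mathcal B_{\tau_l}|\le l^C2^l$ edges before $x_0$. By (4.6), $x_I$ has scale at least $J_8$, so by Lemma 3.4 there are $O(\Delta^3)$ edges after $x_I$. Thus every ascent has $I+O((\log n)^{3/8})$ edges.

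Finally, $I$ is the first time at which a random walk with steps $-s\log Y_i$ and bounded starting point exceeds $J_7\log2=\frac12\log n+O(\Delta)$. The central limit theorem for renewal processes applies to it, conditionally on $\mathcal F_{\tau_l}$, the roots and their explosion times. By Lemma 2.2, the events $\{\tau_l<\infty\}$ and $\{V<\infty\}$ differ negligibly, and the result follows. ∎

## 5. Crossing the core

We now turn to paths through vertices of weight close to $\sqrt n$.

### 5.1. A random walk

Let $\theta=(1+\gamma)/2$, and put
$$\xi_x=\log(w_x/\sqrt n),\qquad h(x)=e^{\theta\xi_x},\qquad N=(1+\gamma)n^{1-\theta}.$$
Writing $dy=d\xi\,dz$, we have $\mu(dy)=Nh(y)^{-2}dy$ on $\{\xi\ge-\frac12\log n\}$. The core has of order $N$ vertices.

Since $\kappa(r)\asymp r\wedge1$, the constant $\rho=\int_0^\infty\kappa(r)r^{-1-\theta}dr$ is finite. Thus
$$\varphi(\xi,z)=\rho^{-1}e^{-\theta\xi}g(e^\xi,z)$$
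is a probability density on $\mathbb R\times\mathbb T$, and
$$g(w_xw_y/n,z_y-z_x)=\rho\,h(x)h(y)\,\varphi(\xi_x+\xi_y,z_y-z_x).$$
Define
$$\lambda=(\rho N\Gamma(a+1))^{1/a}\asymp1/t_J,\qquad\omega=(\log n)^{1/20},\qquad T=(\log N+\omega)/\lambda.$$

Under $\mathbf Q_{y_0}$, let $y_i=(\xi_i,z_i)$ be the Markov chain with the symmetric transition density $\varphi(\xi+\xi',z'-z)$. Let $\lambda\ell_1,\lambda\ell_2,\dots$ be independent $\mathrm{Gamma}(a)$ variables, independent of the chain.

Consider a path $\pi=(y_0,\dots,y_k)$ with weights at least 1, edge lengths $\ell_i$ and total length $\ell(\pi)\le T$. Multiplying the identities above gives
$$\prod_{i=1}^kp(y_{i-1},y_i)F(d\ell_i)\prod_{i=1}^{k-1}\mu(dy_i)\,dy_k\ \approx\ \frac{h(y_0)h(y_k)e^{\lambda\ell(\pi)}}N\,\mathbf Q_{y_0}(d\pi).\tag{5.1}$$
Here $\approx$ stands for upper and lower bounds, with factors $(1\pm n^{-c})^k$ and with $\varphi$ shifted by $O(n^{-\epsilon})$ in its first variable. These errors come from (G3) and (1.1). The estimates in the Appendix are uniform in such shifts.

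Let $K_m(x,y)$ be the expected number of paths with $m$ edges between two added vertices. Then $K_m(x,y)\le(1+n^{-c})^m\rho^mN^{m-1}h(x)h(y)q_m(x,y)$, where $q_m$ is the $m$-step density of the chain. By Lemma A.1(i), for $t\le T$,
$$\sum_{m\ge1}K_m(x,y)F^{*m}(t)\le(\log n)^C\,\frac{h(x)h(y)e^{\lambda t}}{N|z_x-z_y|^{d\theta}}.\tag{5.2}$$

Call $\pi$ *$r$-tame* if, for all $i$ and all $j\ne i$,
$$|\xi_i|\le r+\tfrac a4\min(i,k-i),\qquad|z_i-z_j|^d\ge e^{-r},$$
$$\lambda(\ell_1+\dots+\ell_i)\ge\tfrac a2i-r,\qquad\lambda(\ell_{i+1}+\dots+\ell_k)\ge\tfrac a2(k-i)-r.$$

A *shortcut* between $y_i$ and $y_j$ is a path which is no longer than the corresponding segment of $\pi$, and which uses no edge and no other vertex of $\pi$. Insert an $r$-tame path into the graph. By (5.2), for $i<j$,
$$\mathbb P(\text{there is a shortcut between }y_i\text{ and }y_j)\le(\log n)^C\,\frac{e^{\lambda\ell(\pi)}}N\,e^{5r-a(i+k-j)/4}.\tag{5.3}$$

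### 5.2. An upper bound for the crossing time

**Proposition 5.1.** *W.h.p., if $u$ and $v$ are both connected to the core, then their nearest core vertices $X,X'$ satisfy $D(X,X')\le T$.*

*Proof.* Let $r=(\log\log n)^2$ and $k=\lfloor a^{-1}\log N\rfloor$. Let $G_0$ be the Poisson graph restricted to edges of length at most $r/\lambda$.

*Step 1.* Call a path of $G_0$ *good* if it is $r$-tame, has $k$ edges, has both endpoints in class $J$, and satisfies $|\lambda\ell(\pi)-\log N+r^2|\le1$. Let $\Pi$ be the number of good paths. Let $\Pi'$ count those which are shortest paths in $G_0$.

By Lemma A.1(ii) and Stirling's formula, the conditions on the last vertex and on the total length have $\mathbf Q$-probability at least $c/k$. Requiring tameness and short edges removes $o(1/k)$, by Lemma A.2 and the gamma tail. So (5.1) gives $\mathbb E\Pi\ge N^2e^{-2r^2}$.

Let $\mathcal A$ be the event that the core has between $cN$ and $CN$ vertices. By (5.3), $\mathbb E[\Pi'\mathbf 1_{\mathcal A}]\sim\mathbb E\Pi$.

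The expected number of ordered pairs of disjoint good paths is $(\mathbb E\Pi)^2$. Now insert a good path $\pi$. A path counted by $\Pi'$ is determined by its endpoints. If it meets $\pi$, then one of its endpoints is within distance $(\log N)/(2\lambda)$ of $\pi$. Since $h\le e^rN^{1/8}$ on $\pi$, (5.2) bounds the expected number of such class $J$ vertices by $N^{2/3}$. Hence
$$\mathbb E[(\Pi')^2\mathbf 1_{\mathcal A}]\le(\mathbb E\Pi)^2+CN^{5/3}\,\mathbb E\Pi\sim(\mathbb E\Pi)^2 .$$

Call two core vertices *partners* if their distance in $G_0$ is at most $(\log N)/\lambda$. By Chebyshev's inequality, w.h.p. at least $Ne^{-3r^2}$ core vertices have at least $Ne^{-3r^2}$ partners each. Call these vertices *rich*.

*Step 2.* Condition on everything except the edges inside the core which are longer than $r/\lambda$. This determines $X$, $X'$ and $G_0$. The core edges of length at most $2r/\lambda$ contain an independent Erdős–Rényi graph of mean degree $cr^a\to\infty$.

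Run breadth-first searches in this graph from $X$ and from $X'$, each stopped at $q=\lceil e^{4r^2}\rceil=o(N)$ vertices. W.h.p. they either meet or reach this size within $O(\log q)$ generations. If they meet, we are done. Otherwise, by symmetry, the vertices they find are sampled uniformly without replacement. So w.h.p. the first search finds a rich vertex, and the second finds one of its partners. Thus $\lambda D(X,X')\le\log N+Cr^3\le\lambda T$. ∎

## 6. Convergence of the full hopcount

In this section we prove Theorem 1.1 and Corollary 1.2.

### 6.1. Exploring from both ends

Let $\mathcal X_u$ and $\mathcal X_v$ be independent copies of the exploration of Section 2, run until times $V_u$ and $V_v$. Denote their final balls by $S^u$ and $S^v$. Take an independent Poisson graph $G''$, and join these three pieces by independent edges. For $y\notin S^u$, put
$$E^u_y=\min\{L_{xy}-r_x:x\in S^u\text{ adjacent to }y\},$$
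and define $E^v_y$ similarly. By the Markov property applied twice, we obtain our graph by deleting first the vertices of $G''$ with $E^v_y\le0$, and then all Poisson vertices with $E^u_y\le0$.

The law of each exploration is invariant under translations, and $\int p(x,y)\,dz_y\le Cw_xw_y/n$. If $V_u=\infty$ or $V_v=\infty$, the product of the total weights of the two balls is $o(n)$ in probability. Then w.h.p. no edge joins them, and $u$ is not connected to $v$.

Otherwise, by Proposition 3.1, w.h.p. both balls satisfy
$$\sum_xw_x\le M(\log n)^C,\qquad\sum_xw_xF(r_x+T)\le M^\gamma(\log n)^C.\tag{6.1}$$
Let $\Omega$ be the event that $V_u,V_v<\infty$ and (6.1) holds. It is unchanged when either exploration is translated. We work on $\Omega$ from now on.

The expected number of edges $xy$ between $S^u$ and $S^v$ with $L_{xy}\le r_x+r_y+T$ is at most $M^{1+\gamma}(\log n)^C/n\to0$. So w.h.p. there are none, and $S^u$ and $S^v$ are the true balls. By Proposition 5.1, $D(u,v)\le V_u+V_v+T$ w.h.p.

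The shortest path then consists of a piece in $S^u$, a path $\pi^*$ in $G''$, and a piece in $S^v$. Among the paths $\pi=(y_0,\dots,y_k)$ of undeleted vertices of $G''$, $\pi^*$ minimizes the *cost*
$$E^u_{y_0}+\ell(\pi)+E^v_{y_k},$$
and its cost is at most $T$.

### 6.2. Resampling the middle of the path

Let $R=\lceil\omega^2\rceil$, and let $k^*$ be the number of edges of $\pi^*$.

**Proposition 6.1.** *On $\Omega$, the conditional law of $(ak^*-\log N)/\sqrt{\log N}$ given $(\mathcal X_u,\mathcal X_v)$ converges in probability to $\mathcal N(0,1)$. Moreover, w.h.p. both endpoints of $\pi^*$ satisfy $|\xi|\le CR$.*

*Proof.* By (6.1), w.h.p. no vertex of $G''$ with $\xi_y>\omega$ has $E_y^u\wedge E^v_y\le T$. We may therefore reset both marks to $\infty$ for such vertices. Let
$$\mu_u(dy)=\mathbb P(E^u_y\le T\mid\mathcal X_u)\,\mu(dy),$$
and define $\mu_v$ similarly. By (6.1), the average of $h\mu_u$ over translations of $\mathcal X_u$ has density at most
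$$e^{\omega+(\theta-\gamma)\xi}\,\mathbf 1_{\{\xi\le\omega\}}.\tag{6.2}$$
The same bound holds for its $\xi$-marginal, without averaging. Note that $\theta>\gamma$.

Given the explorations, let $\mathsf m$ be the intensity measure of paths in $G''$, before deletion, with positive marks $E^u_{y_0},E^v_{y_k}$ and cost at most $T$. By the Mecke formula, the law of $\pi^*$ on this set is $\Phi\,d\mathsf m$, where $\Phi(\pi)$ is the probability that $\pi$ is optimal when it is inserted.

By (5.1) and (6.2), the average of $\mathsf m$ over translations of $\mathcal X_v$ is, on paths with $k\ge0$ edges, at most
$$(1+n^{-c})^k\,\frac{e^{\lambda\ell(\pi)}}N\,e^{\omega+(\theta-\gamma)\xi_k}\mathbf 1_{\{\xi_k\le\omega\}}\ h(y_0)\mu_u(dy_0)\,\mathbf Q_{y_0}(d\pi).\tag{6.3}$$
Since $e^{\lambda\ell(\pi)}\le Ne^\omega$, a set of $\mathbf Q$-probability $e^{-cR}$ has mass at most $(1+n^{-c})^ke^{C\omega-cR}$.

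*Step 1: typical paths.* Split $\pi$ into its first $R$ edges, its last $R$ edges, and a *middle* with $m=k-2R$ edges and length $t$. Let $\mathcal G$ be the set of paths such that
$$(\log n)^{1/2}\le m\le(\log n)^{3/2},\qquad|\lambda t-\log N|\le CR,\qquad|\xi_0|,|\xi_R|,|\xi_{k-R}|,|\xi_k|\le CR.$$
Put $r=aR/40$. By (6.3), each of the following sets has expected $\mathsf m$-mass $o(1)$:

- paths with $k>(\log n)^{3/2}$, since then $\mathbf Q(\ell(\pi)\le T)\le e^{-k}$;
- paths with $\lambda\ell(\pi)<\log N-R$;
- paths with $\xi_0\wedge\xi_k<-r/2$, by (6.2);
- the remaining paths which are not $r$-tame, by Lemma A.2;
- the remaining paths with $m<(\log n)^{1/2}$, or with an end piece longer than $2aR/\lambda$, by Chernoff's bound.

So, up to mass $o(1)$, all paths are $r$-tame and belong to $\mathcal G$.

*Step 2: optimality does not depend on the middle.* Add a *source* joined to each $y$ by an edge of length $E^u_y$, and a *sink* joined to each $y$ by an edge of length $E^v_y$. Regard $\pi$ as a path from source to sink. Then $\pi$ is optimal exactly when it has no shortcut through undeleted vertices. (The deletion of a vertex of $\pi$ shows up as a shortcut with one edge.)

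Call $y_i$ *inner* if $R<i<k-R$. Let $\Psi(\pi)$ be the probability that there is no shortcut between two points which are not inner. Then $\Psi$ depends on $\pi$ only through its end pieces, its two marks and $t$. Moreover, $\Psi-\Phi$ is nonnegative and is at most the probability of a shortcut with an inner endpoint. We claim that
$$\mathbb E\Big[\mathbf 1_\Omega\int_{\mathcal G}(\Psi-\Phi)\,d\mathsf m\Big]\to0.\tag{6.4}$$

We may suppose that $\pi$ is $r$-tame. By (5.3), a shortcut between $y_i$ and $y_j$, one of them inner, has probability at most $e^{C\omega-aR/8}$. By (5.2) and tameness, a shortcut from the source to an inner vertex $y_i$ has probability at most
$$\mathbb P(E^u_{y_i}\le T\mid\mathcal X_u)+e^{C\omega+2r-aR/4}\int|z_y-z_i|^{-d\theta}h(y)\mu_u(dy).\tag{6.5}$$

By (G1), $\varphi$ is bounded below on a set of the form $[\xi_*,\xi_*+1]\times\mathbb T$. So, outside an event of $\mathbf Q$-probability $e^{-cR}$, one of the first $R$ spatial steps can be taken to be uniform and independent of everything else. In that case $z_i$ is uniform and independent of $\xi_i$, and the mean of (6.5) is at most $e^{C\omega}(N^{-1}+e^{-aR/8})$.

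Summing over $i$, $j$ and $k$ in (6.3) gives $o(1)$. Shortcuts to the sink are treated by exchanging the roles of $u$ and $v$. This proves (6.4).

*Step 3: the law of the middle.* Fix the end pieces, the two marks and $t$. Under $\mathbf 1_{\mathcal G}\Psi\,d\mathsf m$, the conditional law of $m$ is proportional to $K_m(y_R,y_{k-R})f^{*m}(t)$. By Lemma A.1(iii) and (1.1), this is proportional to
$$(1+o(1))\,\frac{(\lambda t)^{am}}{\sqrt m\,\Gamma(am)},\qquad(\log n)^{1/2}\le m\le(\log n)^{3/2},$$
with a uniform error. By Stirling's formula, $(am-\lambda t)/\sqrt{\lambda t}$ is then asymptotically standard normal, uniformly in the fixed data.

Now $\lambda t=\log N+O(R)$, $k=m+2R$ and $R=o(\sqrt{\log n})$. By Steps 1 and 2, the total variation distance between $\mathbf 1_{\mathcal G}\Psi\,d\mathsf m$ and the conditional law of $\pi^*$ tends to 0 in probability. The result follows. ∎

### 6.3. Proof of Theorem 1.1

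By Section 6.1, the event that $u$ and $v$ are connected differs from $\{V_u,V_v<\infty\}$ by a set of probability $o(1)$.

Since $T\le t_{J_1}$ and $R=o(\Delta)$, Proposition 6.1 shows that w.h.p. the shortest path from $u$ to the first vertex of $\pi^*$ is an ascent. The same is true from $v$. By Theorem 4.1, w.h.p.
$$H_n=\widehat H_u+\widehat H_v+k^*+o(\sqrt{\log n}).$$
The first two terms are independent, and the third is asymptotically independent of them by Proposition 6.1. Since $\log N=\frac a{2s}\log n+O(1)$, their centerings add up to $\mathfrak m\log n+O(1)$, and their asymptotic variances to $\mathfrak v\log n$. ∎

### 6.4. Proof of Corollary 1.2

As in [5], give a point with radius $\varrho$ and angle $2\pi z$ the weight $w=e^{(\mathsf R-\varrho)/2}$. The weights have density proportional to
$$w^{-1-2\alpha}\big(1-(\nu w/n)^{4\alpha}\big)_+,\qquad w\ge1.$$
Choose $\delta>0$ with $2\alpha(1-\delta)>1$. Then w.h.p. all weights are at most $n^{1-\delta}$. By the hyperbolic law of cosines, two such points are joined exactly when
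$$\sin^2(\pi(z-z'))\le\frac{\cosh\mathsf R-\cosh(\varrho-\varrho')}{2\sinh\varrho\,\sinh\varrho'}=\Big(\frac{\nu ww'}n\Big)^2\big(1+O(n^{-2\delta})\big).$$

Take $g(r,z)=\mathbf 1_{\{|\sin\pi z|\le\nu r\}}$ and $n'=n+n^{1-\epsilon'}$, where $0<\epsilon'<\delta\wedge\frac13$. Consider the Poisson model with parameter $n'$ which uses the hyperbolic rule for weights at most $n^{1-\delta}$, and $g$ for other weights. It satisfies (G1)–(G3), so Theorem 1.1 applies.

Keep each vertex with probability $(1-(\nu w/n)^{4\alpha})_+$. Then discard uniformly chosen Poisson vertices until $n$ vertices remain. Up to an error $o(1)$ in total variation, this gives the hyperbolic random graph with two marked vertices.

W.h.p., given the larger graph, each vertex is removed with probability $O(n^{-\epsilon'})$. The shortest path from $u$ to $v$, if it exists, has $O(\log n)$ vertices. It therefore survives w.h.p., and it remains the shortest. ∎

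## 7. Scale-free percolation

*Proof of Theorem 1.3.* Let $V_x$ be the minimal length of an infinite path from $x$. Along a shortest exploding path,
$$L_{v_kv_{k+1}}\le V_{v_k},\tag{7.1}$$
since otherwise we could replace the part after $v_k$, erase loops, and obtain a shorter path.

Suppose that $x$ is of large class $j$. For $i=j+1,j+2,\dots$ in turn, follow the shortest edge to a vertex of weight at least $2^i$ in the annulus $\{y:4^i<\|y-x\|^d\le4^{i+1}\}$. These annuli are disjoint and contain of order $4^i$ sites. So the edge is longer than $h$ with conditional probability at most $\exp(-c2^{i(1-\gamma)}F(h))$. As in Lemma 2.1(iii),
$$\mathbb P(V_x>rw_x^{-1/s}\mid w_x)\le Ce^{-cr^a},\qquad1\le r\le w_x^{1/s}.$$

Take $r=l^{2/a}$. By the Borel–Cantelli lemma, almost surely, for all large $l$ and all $\|x\|\le2^l$,
$$F(V_x)\le Cl^2w_x^{\gamma-1}.$$
(This is trivial when $w_x^{1/s}<r$.) Call an oriented edge $xy$ *open* if $F(L_{xy})\le Cl^2w_x^{\gamma-1}$. By (7.1), a shortest exploding path is open until it has left the ball of radius $2^l$.

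Given $w_x$, the mean number of open edges from $x$ to weights in $dw$ is at most $Cl^2w_x^\gamma w^{-1-\gamma}dw$. Let $m=2^{\delta l}$, with $\delta>0$ small. Consider the open paths from the origin with $k$ edges and all weights at most $m$. By induction on $k$, the expected sum of $w^\gamma$ over their endpoints is at most $C(Cl^3)^k$.

Suppose that an open path leaves the ball within $k\le l$ steps. Then one of the following happens:

- $w_0>m$, which has probability at most $1/m$;
- a path of the kind just counted steps to a weight above $m$, which contributes a factor $Cl^2m^{-\gamma}$;
- such a path takes a step of Euclidean length at least $2^l/l$ to a weight at most $m$, which contributes a factor $Cm^{2\beta}(2^l/l)^{-d(\beta-1)}$.

For $\delta$ small, the total probability is at most $(Cl^3)^{k+1}2^{-cl}$. This is summable in $l$ when $k=\lfloor c'l/\log l\rfloor$ and $c'$ is small. Hence, almost surely, for all large $l$, we have $\|v_k\|\le2^l$ whenever $k\le c'l/\log l$. ∎

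## Appendix

We record the estimates on the chain of Section 5.1 which were used above. Write $\xi_i=-\xi_{i-1}+\eta_i$ and $z_i=z_{i-1}+\delta_i$, where the pairs $(\eta_i,\delta_i)$ are i.i.d. with density $\varphi$. The variable $\eta_1$ has exponential tails. Let $\varsigma^2$ be its variance. By (G1),
$$\sup_\xi\varphi(\xi,z)+\int\varphi(\xi,z)\,d\xi\le C|z|^{-d\theta}.\tag{A.1}$$
Moreover,
$$(-1)^m\xi_m=\xi_0+\sum_{i\le m}(-1)^i\eta_i,\tag{A.2}$$
and this alternating sum has bounded mean. Shifting $\varphi$ in $\xi$ changes the sum by at most the size of the shift.

**Lemma A.1.** (i) *For all $m\ge1$, $q_m(x,y)\le Cm^{d+1}|z_x-z_y|^{-d\theta}$.*

(ii) *For large $m$, $q_m\le C$. Moreover, $q_m(x,y)\sim(2\pi\varsigma^2m)^{-1/2}$ uniformly for $|\xi_x|,|\xi_y|=o(\sqrt m)$.*

(iii) *Uniformly for $(\log n)^{1/2}\le m\le(\log n)^{3/2}$ and $|\xi_x|,|\xi_y|\le CR$,*
$$K_m(x,y)\sim\rho^mN^{m-1}h(x)h(y)(2\pi\varsigma^2m)^{-1/2}.$$

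*Proof.* (i) One of the $m$ steps has $|\delta_i|\ge|z_x-z_y|/m$. Bound its density by (A.1). Since the kernel is symmetric, the other factors integrate to 1 from the two ends.

(ii) By (A.1), $\varphi\in L^q$ for $1\le q<1/\theta$. By the Hausdorff–Young inequality, some power of $|\widehat\varphi|$ is integrable on $\mathbb R\times\mathbb Z^d$. Also, $|\widehat\varphi|$ is bounded away from 1 outside any neighborhood of the origin. Apply Fourier inversion to the pair $(\sum(-1)^i\eta_i,\sum\delta_i)$. This gives the uniform bound. Frequencies outside a small neighborhood of the origin contribute $O(e^{-cm})$, and Taylor expansion at the origin gives the Gaussian term.

(iii) By (G3), it suffices to check that (ii) is unaffected when we discard the trajectories which go below $-\frac12\log n$. By (A.2) and Bernstein's inequality, this happens during the first half of the steps with probability at most $m\exp(-c\sqrt{\log n})$. The second half has bounded density. By symmetry, the same bound applies with the halves exchanged. The discarded density is therefore $o(m^{-1/2})$. ∎

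**Lemma A.2.** *The $\mathbf Q$-probability that a path with $k$ edges satisfies $|\xi_0|,|\xi_k|\le r/2$ and is not $r$-tame is at most $Ck^2e^{-cr}$.*

*Proof.* By Chernoff's bound, an alternating sum of $i$ of the $\eta_j$ exceeds $r/2+ai/4$ in absolute value with probability at most $Ce^{-cr}$. Apply this to (A.2) from each end of the path. Similarly, a $\mathrm{Gamma}(ai)$ variable is less than $ai/2-r$ with probability at most $Ce^{-cr}$. Finally, by (A.1), a spatial step lands in a given set of volume $Ce^{-r}$ with probability at most $Ce^{-(1-\theta)r}$. Now sum over $i$ and $j$. ∎

## References

[1] Baroni, E., van der Hofstad, R. and Komjáthy, J. (2015). First passage percolation on random graphs with infinite variance degrees. arXiv:1506.01255.

[2] Bhamidi, S. and van der Hofstad, R. (2012). Weak disorder asymptotics in the stochastic mean-field model of distance. *Ann. Appl. Probab.* **22**.

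[3] Bhamidi, S., van der Hofstad, R. and Hooghiemstra, G. (2010). First passage percolation on random graphs with finite mean degrees. *Ann. Appl. Probab.* **20** 1907–1965.

[4] Bhamidi, S., van der Hofstad, R. and Hooghiemstra, G. (2017). Universality for first passage percolation on sparse random graphs. *Ann. Probab.* **45**.

[5] Bringmann, K., Keusch, R. and Lengler, J. (2019). Geometric inhomogeneous random graphs. *Theoret. Comput. Sci.* **760**.

[6] Daly, F., Schulte, M. and Shneer, S. (2023). First passage percolation on Erdős–Rényi graphs with general weights. arXiv:2308.12149.

[7] Deijfen, M., van der Hofstad, R. and Hooghiemstra, G. (2013). Scale-free percolation. *Ann. Inst. Henri Poincaré Probab. Stat.* **49**.

[8] Dey, P. S. and Kim, D. (2026). Mean-field fluctuations for first-passage percolation with symmetric kernels. arXiv:2611.17234.

[9] Goldschmidt, C. and Haas, B. (2016). Behavior near the extinction time in self-similar fragmentations II: Finite dislocation measures. *Ann. Probab.* **44** 739–805.

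[10] van der Hofstad, R. and Komjáthy, J. (2017). Explosion and distances in scale-free percolation. arXiv:1706.02597.

[11] Komjáthy, J. and Lodewijks, B. (2020). Explosion in weighted hyperbolic random graphs and geometric inhomogeneous random graphs. *Stochastic Process. Appl.* **130**.

[12] Krioukov, D., Papadopoulos, F., Kitsak, M., Vahdat, A. and Boguñá, M. (2010). Hyperbolic geometry of complex networks. *Phys. Rev. E* **82** 036106.

[13] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.
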